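\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\wh}{\widehat}

\title[Generic times $p$-invariant measures are recurrent under times $q$]
{A short proof of the Badea--Grivaux theorem: generic times $p$-invariant
measures are recurrent under times $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant measures, Furstenberg's conjectures, Fourier coefficients,
recurrence, Baire category}

\begin{document}

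\begin{abstract}
Let $p,q\ge2$ be integers. Badea and Grivaux proved that a Baire generic
times $p$-invariant probability measure on the circle is atomless and has
Fourier coefficients that do not tend to zero along $(q^n)$. This refuted a
conjecture of Furstenberg. We give a short proof from first principles. Round
an invariant measure to the fractions with denominator $1+p+\dots+p^{N-1}$,
where $N$ is a large prime, and average. The result is a nearby invariant
measure which has small atoms and is periodic under multiplication by $q$.
Baire's theorem then yields a stronger conclusion: the generic measure is
recurrent under multiplication by $q$. The argument also applies to linear
recurrent sequences and to all hyperbolic toral endomorphisms.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Synopsis}
Write $T_c$ for multiplication by the integer $c$ on $\T=\R/\Z$, and call a
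measure \emph{continuous} when it gives mass zero to every point. Suppose that
$p,q\ge2$ are multiplicatively independent, that is, $\log p/\log q$ is
irrational. Furstenberg \cite{F} showed that a proper closed subset of $\T$
invariant under $T_p$ and $T_q$ must be finite. His $\times p$, $\times q$
conjecture is the counterpart for measures: no continuous probability measure
other than the Lebesgue measure $\Leb$ should be invariant under both maps. He
also proposed a stronger statement, recorded by Lyons \cite{L2} as (C3).

\begin{conjecture}\label{C3}
If $p$ and $q$ are multiplicatively independent, then $T_q^n\mu\to\Leb$
weak-star for every continuous $T_p$-invariant probability measure $\mu$.
\end{conjecture}

Badea and Grivaux \cite[Theorem 1.5]{BG} discovered that this fails for a
residual set of $T_p$-invariant measures. The purpose of this note is to give
a simpler proof of their theorem. It rests on the following observation: $T_q$
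acts on the space of $T_p$-invariant measures \emph{with a dense set of
periodic points}. A generic measure therefore returns arbitrarily close to
itself infinitely often, and so its orbit cannot converge to a different
measure.

The proof occupies Section~\ref{S2}. It needs Baire's theorem, basic properties
of the weak-star topology and the order of an integer modulo a prime. It uses
no result from ergodic theory.

\subsection{Background}
Rudolph \cite{R} and Johnson \cite{J} established the $\times p$, $\times q$
conjecture for jointly ergodic measures of positive entropy. The convergence in
Conjecture~\ref{C3} holds for non-degenerate Bernoulli measures \cite{L1}. For
ergodic measures of positive entropy it holds along a set of density one
\cite{JR}, and almost every point is even normal in base $q$ \cite{H,HS}.
Sequences other than $(q^n)$ are studied in \cite{M,LMP}. More recently,
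Hochman \cite{Ho} proved that almost every point has a dense $T_q$-orbit for
any continuous ergodic $T_p$-invariant measure, even in zero entropy.

To our knowledge, the only earlier proof of the Badea--Grivaux theorem is the
original one. Besides a category argument, it has three ingredients.
\begin{enumerate}
\item Measures on periodic orbits are dense, even if the period $N$ is
restricted to a given infinite set. This is derived from the specification
property and a theorem of Sigmund \cite{S2}.
\item Along a suitable progression of periods $N$, the primes dividing $q$
occur in $p^N-1$ with bounded exponents. This leads to congruences
$q^{a+kr}\equiv q^a \pmod{p^N-1}$ with $a$ independent of $N$.
\item Continuous invariant measures are dense, by \cite{S1} or by convolution
with Bernoulli measures.
\end{enumerate}
Here one construction replaces all three. We use the denominator
$(p^N-1)/(p-1)$ with $N$ prime, which has no small prime factor at all. We
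round the whole measure at once, so that there is no need to represent it by a
single orbit. Finally, we never round to $0$, so that the approximating
measures have small atoms.

Several of the ideas involved are borrowed. The category strategy, the
comparison with one fixed non-zero Fourier coefficient, and the perturbation by
a Dirac mass come from \cite{BG}. Approximating a stationary measure by making
long blocks periodic is an old device; see Parthasarathy \cite{P} and Oxtoby
\cite{O}. A pointwise rounding estimate, with a geometric series like ours,
appears in the proof of the multidimensional result \cite[Theorem 4.1]{BG},
where it is combined with the Hahn--Banach theorem, ergodic decomposition and
Birkhoff's theorem. Prime periods are used to make atoms small in
\cite[Fact 4.5]{BG}, following \cite{S1}. Fact~\ref{arith} below is classical.

\subsection{Notation}
Let $\PP(\T)$ be the space of Borel probability measures on $\T$ with the
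weak-star topology, and let $f\mu$ be the image of $\mu$ under a Borel map $f$.
We put $e(x)=e^{2\pi ix}$ and $\wh\mu(a)=\int e(ax)\,d\mu(x)$ for $a\in\Z$, so
that $\wh{T_c\mu}(a)=\wh\mu(ac)$. We use the following standard properties.
The space $\PP(\T)$ is compact and metrizable; fix a metric $\rho$ for it. A
sequence converges in $\PP(\T)$ to $\mu$ exactly when its Fourier coefficients
converge to those of $\mu$. If $K\subset\T$ is closed and $s>0$, then
$\{\mu:\mu(K)<s\}$ is open.

The measures with $T_p\mu=\mu$ form a closed convex subset $\PP_p(\T)$. A
subset of $\PP_p(\T)$ is \emph{residual} if it contains a countable
intersection of dense open sets. By Baire's theorem, such a subset is dense.

On $\T^d$, an integer matrix $A\in M_d(\Z)$ induces the map $T_Ax=Ax$, whose
invariant probability measures form the space $\PP_A(\T^d)$. We write $\Leb_d$
for Haar measure and $\wh\mu(a)=\int e(\langle a,x\rangle)\,d\mu(x)$ for
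$a\in\Z^d$. The properties listed above hold on $\T^d$ as well.

\subsection{Main results}
The second half of our main theorem is \cite[Theorem 1.5]{BG}. No relation
between $p$ and $q$ is assumed.

\begin{theorem}[recurrence and large Fourier coefficients]\label{main}
Let $p,q\ge2$ be integers. There is a residual set of measures
$\mu\in\PP_p(\T)$ such that $\mu$ is continuous, $\wh\mu(1)\ne0$, and
$T_q^{n_k}\mu\to\mu$ for some sequence $n_k\to\infty$. Consequently, the sets
\begin{align*}
S_{p,q}&=\{\mu\in\PP_p(\T): \mu\text{ is continuous and }
\textstyle\limsup_{n\to\infty}|\wh\mu(q^n)|>0\},\\
G_{p,q}&=\{\mu\in\PP_p(\T): \mu\text{ is continuous and }
T_q^n\mu\not\to\Leb\}
\end{align*}
are residual in $\PP_p(\T)$, and Conjecture~\ref{C3} is false.
\end{theorem}

The same construction gives the two generalisations announced in the
introduction of \cite{BG}, under fewer hypotheses.

\begin{theorem}[linear recurrent sequences]\label{linrec}
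Let $p\ge2$, and let $(c_n)$ be a sequence of integers such that
$c_n=a_1c_{n-1}+\dots+a_Lc_{n-L}$ for all $n>L$, where $a_1,\dots,a_L\in\Z$
and $a_L\ne0$. Then the continuous measures $\mu$ with
$T_{c_n}\mu\not\to\Leb$ form a residual subset of $\PP_p(\T)$.
\end{theorem}

This is stated in \cite[Theorem 1.7]{BG} for $\gcd(a_L,p)=1$, although the
proof given there does not seem to need that restriction.

\begin{theorem}[hyperbolic toral endomorphisms]\label{multi}
Let $A,B\in M_d(\Z)$ have non-zero determinants, and suppose that $A$ has no
eigenvalue of modulus $1$. There is a residual set of measures
$\mu\in\PP_A(\T^d)$ such that $\mu$ is continuous, $\mu\ne\Leb_d$, and
$T_B^{n_k}\mu\to\mu$ for some sequence $n_k\to\infty$. Each of them satisfies
$T_B^n\mu\not\to\Leb_d$.
\end{theorem}

In \cite[Theorem 1.8]{BG}, non-convergence is obtained when, in addition, $A$
is diagonalisable, and either $A$ is triangular or $\gcd(\det A,\det B)=1$.
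Theorem~\ref{multi} answers \cite[Question 5.8]{BG} for all hyperbolic $A$.

\subsection{Overview}
Section~\ref{S2} contains the complete proof of Theorem~\ref{main} and does not
depend on the later sections. In Section~\ref{S3} we recover the general
criterion of \cite{BG} and prove Theorem~\ref{linrec}. Section~\ref{S4} treats
the torus, and Section~\ref{S5} collects some remarks.

\section{Measures which are periodic under times $q$: proof of
Theorem~\ref{main}}\label{S2}

Fix integers $p,q\ge2$. For $N\ge2$, let
\[
M_N=1+p+\dots+p^{N-1},\qquad
X_N=\Bigl\{\frac1{M_N},\frac2{M_N},\dots,\frac{M_N-1}{M_N}\Bigr\}\subset\T .
\]
Since $M_N$ divides $p^N-1$, the map $T_p^N$ is the identity on the group
$X_N\cup\{0\}$. In particular, $T_p$ permutes $X_N$.

\subsection{Approximation by discrete invariant measures}

\begin{lemma}\label{round}
For every $\mu\in\PP_p(\T)$ and $N\ge2$, there is a measure
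$\mu_N\in\PP_p(\T)$ carried by $X_N$ such that
\[
|\wh{\mu_N}(a)-\wh\mu(a)|\le\frac{2\pi|a|}{N}\qquad\text{for all }a\in\Z .
\]
In particular, $\mu_N\to\mu$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $x\in[0,1)$, let $r(x)=\max(1,\lfloor M_Nx\rfloor)/M_N$. Then
$r(x)\in X_N$ and $|r(x)-x|\le1/M_N$. Define
\[
\mu_N=\frac1N\sum_{j=0}^{N-1}T_p^j(r\mu).
\]
This measure is carried by $X_N$, and it is $T_p$-invariant because
$T_p^N(r\mu)=r\mu$. As $\wh\mu(a)=\wh\mu(ap^j)$ for all $j\ge0$, we have
\[
|\wh{\mu_N}(a)-\wh\mu(a)|
\le\frac1N\sum_{j=0}^{N-1}\int\bigl|e(ap^jr(x))-e(ap^jx)\bigr|\,d\mu(x)
\le\frac1N\sum_{j=0}^{N-1}\frac{2\pi|a|p^j}{M_N}=\frac{2\pi|a|}{N}.\qedhere
\]
\end{proof}

\begin{fact}\label{arith}
If $N$ is prime, then $M_N$ has no prime factor smaller than $N$.
\end{fact}

\begin{proof}
Suppose that a prime $\ell<N$ divides $M_N$. Then $p^N\equiv1\pmod\ell$. The
order of $p$ modulo $\ell$ divides $N$ and is smaller than $\ell$, so it equals
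$1$. Hence $0\equiv M_N\equiv N\pmod\ell$, which is impossible since $N$ is
prime.
\end{proof}

\begin{lemma}\label{periodic}
If $N>\max(p,q)$ is prime, then $T_q^m\mu_N=\mu_N$ for some $m\ge1$, and every
atom of $\mu_N$ has mass at most $1/N$.
\end{lemma}

\begin{proof}
By Fact~\ref{arith}, both $q$ and $p-1$ are coprime to $M_N$. Thus $T_q$
permutes the finite set $X_N$, and some power $T_q^m$ is the identity on it.
Also, $T_p$ has no fixed point in $X_N$. As $N$ is prime, each $T_p$-orbit in
$X_N$ then has exactly $N$ points, and by invariance these points have equal
mass.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{baire}
For $k\ge1$, consider the sets
\begin{align*}
U_k&=\{\mu\in\PP_p(\T):\mu(\{x\})<1/k\text{ for all }x\in\T\},\\
V_k&=\{\mu\in\PP_p(\T):\rho(T_q^n\mu,\mu)<1/k\text{ for some }n\ge k\},\\
W&=\{\mu\in\PP_p(\T):\wh\mu(1)\ne0\}.
\end{align*}

\emph{They are open.} For $V_k$ and $W$ this follows from the continuity of
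$\mu\mapsto T_q^n\mu$ and $\mu\mapsto\wh\mu(1)$. If $\mu\in U_k$, compactness
gives a cover of $\T$ by finitely many closed arcs of $\mu$-mass less than
$1/k$. These arcs still have mass less than $1/k$ for all measures near $\mu$.

\emph{They are dense.} Let $\mu\in\PP_p(\T)$. For every prime $N>\max(p,q,k)$,
Lemma~\ref{periodic} gives $\mu_N\in U_k\cap V_k$ (take $n=km$), and
$\mu_N\to\mu$ by Lemma~\ref{round}. If $\mu\notin W$, then
$(1-s)\mu+s\delta_0$ belongs to $W$ for $0<s<1$ and tends to $\mu$ as $s\to0$.

Hence $W\cap\bigcap_{k\ge1}(U_k\cap V_k)$ is residual. Any measure $\mu$ in
this set is continuous, and there are integers $n_k\ge k$ with
$T_q^{n_k}\mu\to\mu$. Therefore
\[
\wh{T_q^{n_k}\mu}(1)=\wh\mu(q^{n_k})\longrightarrow\wh\mu(1)\ne0 .
\]
Since $\wh{\Leb}(1)=0$, the measure $\mu$ lies in both $S_{p,q}$ and
$G_{p,q}$. \qed

\section{Other sequences: proof of Theorem~\ref{linrec}}\label{S3}

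We keep the notation of Section~\ref{S2}.

\subsection{A general criterion}

\begin{theorem}\label{criterion}
Let $(c_n)$ be a sequence of integers, and let $h\ne0$ and $t$ be integers.
Suppose that, for infinitely many $N$, the congruence
$hc_n\equiv t\pmod{M_N}$ holds for infinitely many $n$. Then there is a
residual set of continuous measures $\mu\in\PP_p(\T)$ such that
\[
\limsup_{n\to\infty}|\wh\mu(hc_n)|\ge|\wh\mu(t)|>0,
\]
and hence $T_{c_n}\mu\not\to\Leb$.
\end{theorem}

\begin{proof}
The set
\[
V_k'=\{\mu\in\PP_p(\T):|\wh\mu(hc_n)-\wh\mu(t)|<1/k\text{ for some }n\ge k\}
\]
is open. For each $N$ in the hypothesis, it contains every invariant measure
carried by $X_N$. So it is dense by Lemma~\ref{round}. The set
$W'=\{\mu\in\PP_p(\T):\wh\mu(t)\ne0\}$ is open and dense for the same reason as
$W$. Every measure in $W'\cap\bigcap_k(U_k\cap V_k')$ has the required
properties.
\end{proof}

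\begin{remark}
Assumption (H) of \cite{BG} provides finitely many pairs $(h,t)$, with
$h\ne0$, such that for infinitely many $N$ one of the pairs satisfies
$hc_n\equiv t\pmod{p^N-1}$ for infinitely many $n$. A single pair then works
for infinitely many $N$, and $M_N$ divides $p^N-1$. Thus
Theorem~\ref{criterion} contains \cite[Theorem 2.1]{BG}.
\end{remark}

\subsection{Proof of Theorem~\ref{linrec}}
Let $N>|a_L|$ be prime. By Fact~\ref{arith}, $a_L$ is invertible modulo $M_N$.
Hence
\[
(u_1,\dots,u_L)\longmapsto(u_2,\dots,u_L,\;a_1u_L+\dots+a_Lu_1)
\]
is a permutation of $(\Z/M_N\Z)^L$. It sends $(c_n,\dots,c_{n+L-1})$ to
$(c_{n+1},\dots,c_{n+L})$ for every $n\ge1$. It follows that
$c_n\equiv c_1\pmod{M_N}$ for infinitely many $n$, and Theorem~\ref{criterion}
applies with $h=1$ and $t=c_1$. \qed

\begin{remark}
Let $c_n=\sum_if_i(n)q_i^n$ be a finite sum, with non-zero integers $q_i$ and
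non-zero polynomials $f_i\in\Z[X]$. This sequence satisfies the recursion with
characteristic polynomial $\prod_i(X-q_i)^{1+\deg f_i}$, whose constant term is
non-zero. So Theorem~\ref{linrec} also covers \cite[Theorem 3.4]{BG}.
\end{remark}

\section{The multidimensional case: proof of Theorem~\ref{multi}}\label{S4}

Let $A$ and $B$ be as in Theorem~\ref{multi}. In this section we put
\[
S_N=I+A+\dots+A^{N-1},\qquad M_N=|\det S_N|,\qquad
X_N=\{x\in\T^d\setminus\{0\}:S_Nx=0\}.
\]
We have $(A-I)S_N=A^N-I$, and no eigenvalue of $A$ has modulus $1$, so
$M_N\ne0$. As $|\det A|\ge1$, some eigenvalue has modulus greater than $1$.
Hence $M_N=\prod_\lambda|\lambda^N-1|/|\lambda-1|\to\infty$, where the product
runs over the eigenvalues with multiplicity. We consider only those $N$ for
which $M_N>1$. The group $X_N\cup\{0\}=S_N^{-1}\Z^d/\Z^d$ has order $M_N$. It
is mapped into itself by $T_A$, and $T_A^N$ is the identity on it. So $T_A$
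permutes $X_N$.

\subsection{Approximation by discrete invariant measures}

\begin{lemma}\label{roundd}
For every $\mu\in\PP_A(\T^d)$, there are measures $\mu_N\in\PP_A(\T^d)$ carried
by $X_N$ such that $\mu_N\to\mu$.
\end{lemma}

\begin{proof}
Give $\R^d$ the sup norm, and matrices the associated operator norm. Split
$\R^d=E^s\oplus E^u$ into the $A$-invariant subspaces that correspond to the
eigenvalues inside and outside the unit circle. Then
\[
A^jS_N^{-1}=
\begin{cases}
A^j(I-A)(I-A^N)^{-1}&\text{on }E^s,\\
A^{j-N}(A-I)(I-A^{-N})^{-1}&\text{on }E^u.
\end{cases}
\]
The powers of $A$ on $E^s$ and of $A^{-1}$ on $E^u$ decay exponentially. In
particular, the two inverses above are bounded in $N$. So there are $C_0>0$ and
$0<\theta<1$ such that $\|A^jS_N^{-1}\|\le C_0(\theta^j+\theta^{N-j})$ for
$0\le j<N$. Consequently
\begin{equation}\label{sum}
\sum_{j=0}^{N-1}\|A^jS_N^{-1}\|\le C,
\end{equation}
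with $C$ independent of $N$.

For $x\in[0,1)^d$, let $z=\lfloor S_Nx\rfloor\in\Z^d$, the integer part being
taken in each coordinate. Let $e_1,\dots,e_d$ be the standard basis. Since
$S_N\Z^d$ is a proper subgroup of $\Z^d$, it cannot contain all of
$z,z+e_1,\dots,z+e_d$. Let $w(x)$ be the first of these vectors outside it, and
let $r(x)=S_N^{-1}w(x)$ modulo $\Z^d$. Then $r$ is a Borel map into $X_N$, and
$\|w(x)-S_Nx\|\le1$.

As before, $\mu_N=\frac1N\sum_{j=0}^{N-1}T_A^j(r\mu)$ is $T_A$-invariant and
carried by $X_N$. For $a\in\Z^d$, the invariance of $\mu$ and \eqref{sum} give
\[
|\wh{\mu_N}(a)-\wh\mu(a)|
\le\frac{2\pi\|a\|_1}{N}\sum_{j=0}^{N-1}
\int\bigl\|A^jS_N^{-1}(w(x)-S_Nx)\bigr\|\,d\mu(x)
\le\frac{2\pi C\|a\|_1}{N}.\qedhere
\]
\end{proof}

\begin{fact}\label{arithd}
If $N$ and $\ell$ are primes with $\ell^d<N$, then $\ell$ does not divide
$M_N$.
\end{fact}

\begin{proof}
Let $v\in(\Z/\ell\Z)^d$ satisfy $S_Nv=0$. Then $A^Nv=v$. The least period of
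$v$ under $A$ divides $N$ and is at most $\ell^d$, so $Av=v$. Hence
$Nv=S_Nv=0$, and $v=0$. Thus $S_N$ is invertible modulo $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{multi}}
Let $N>|\det B\cdot\det(A-I)|^d$ be a prime with $M_N>1$. By
Fact~\ref{arithd}, both determinants are coprime to $M_N$. So $B$ and $A-I$ act
as automorphisms of the finite group $M_N^{-1}\Z^d/\Z^d$, which contains $X_N$.
It follows that some power $T_B^m$, $m\ge1$, is the identity on $X_N$, and that
$T_A$ has no fixed point in $X_N$. As in Lemma~\ref{periodic}, we obtain that
$T_B^m\mu_N=\mu_N$ and that the atoms of $\mu_N$ have mass at most $1/N$.

Define subsets $U_k$, $V_k$ and $W$ of $\PP_A(\T^d)$ as in
Section~\ref{baire}, with $T_B$ in place of $T_q$ and $\wh\mu(e_1)$ in place of
$\wh\mu(1)$. Here $\rho$ is a metric on the space of all probability measures
on $\T^d$, since $T_B\mu$ need not be $T_A$-invariant. The three sets are open,
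by the same argument with closed balls in place of arcs. Lemma~\ref{roundd} and
the previous paragraph show that $U_k$ and $V_k$ are dense, and mixing with
$\delta_0$ shows that $W$ is dense. Every measure $\mu$ in
$W\cap\bigcap_k(U_k\cap V_k)$ is continuous, differs from $\Leb_d$, and is a
cluster point of $(T_B^n\mu)$. In particular, this sequence does not converge
to $\Leb_d$. \qed

\section{Further results and remarks}\label{S5}

\subsection{Comparison with a theorem of Johnson and Rudolph}
For multiplicatively independent $p$ and $q$, Johnson and Rudolph
\cite[Theorem 8.2]{JR} proved that there is a residual set of
$\mu\in\PP_p(\T)$ for which $T_q^n\mu\to\Leb$ along a set of integers of upper
density one. Intersecting it with the set in Theorem~\ref{main} gives a sharper
form of \cite[Corollary 1.6]{BG}.

\begin{corollary}
Let $p,q\ge2$ be multiplicatively independent. For a residual set of continuous
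measures $\mu\in\PP_p(\T)$, the sequence $(T_q^n\mu)$ tends to $\Leb$ along a
set of upper density one, and to $\mu\ne\Leb$ along another infinite set.
\end{corollary}

\subsection{What the method leaves open}
The period $m$ in Lemma~\ref{periodic} depends on $N$, and we have no control
on $T_q^n\mu_N$ between two returns. The argument therefore does not decide the
$\times p$, $\times q$ conjecture, nor the question on Ces\`aro averages raised
in \cite[Question 5.6]{BG}. Theorem~\ref{criterion} requires congruences, so it
does not settle the case of an arbitrary increasing sequence
\cite[Question 5.5]{BG}. Finally, \eqref{sum} depends on hyperbolicity, and we
do not treat matrices $A$ with an eigenvalue on the unit circle. For the
density of finitely supported invariant measures in such settings, see Yaari
\cite{Y}.

\begin{thebibliography}{99}

\bibitem{BG} C. Badea and S. Grivaux, \emph{Around Furstenberg's times $p$,
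times $q$ conjecture: times $p$-invariant measures with some large Fourier
coefficients}, Discrete Analysis 2024:10, 31 pp.; arXiv:2303.01089.

\bibitem{F} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets,
and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1}
(1967), 1--49.

\bibitem{Ho} M. Hochman, \emph{Dense $\times b$-orbits from $\times
a$-invariant sets and measures, in zero entropy}, preprint (2026),
arXiv:2609.21481.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal
measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{H} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J.
Math. \textbf{91} (1995), 419--428.

\bibitem{J} A. S. A. Johnson, \emph{Measures on the circle invariant under
multiplication by a nonlacunary subsemigroup of the integers}, Israel J. Math.
\textbf{77} (1992), 211--240.

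\bibitem{JR} A. Johnson and D. J. Rudolph, \emph{Convergence under $\times_q$
of $\times_p$ invariant measures on the circle}, Adv. Math. \textbf{115}
(1995), 117--140.

\bibitem{LMP} E. Lindenstrauss, D. Meiri and Y. Peres, \emph{Entropy of
convolutions on the circle}, Ann. of Math. (2) \textbf{149} (1999), 871--904.

\bibitem{L1} R. Lyons, \emph{Mixing and asymptotic distribution modulo $1$},
Ergodic Theory Dynam. Systems \textbf{8} (1988), 597--619.

\bibitem{L2} R. Lyons, \emph{On measures simultaneously $2$- and
$3$-invariant}, Israel J. Math. \textbf{61} (1988), 219--224.

\bibitem{M} D. Meiri, \emph{Entropy and uniform distribution of orbits in
$\mathbf T^d$}, Israel J. Math. \textbf{105} (1998), 155--183.

\bibitem{O} J. C. Oxtoby, \emph{On two theorems of Parthasarathy and Kakutani
concerning the shift transformation}, in Ergodic Theory (Proc. Internat.
Sympos., Tulane Univ., 1961), Academic Press, New York, 1963, 203--215.

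\bibitem{P} K. R. Parthasarathy, \emph{On the category of ergodic measures},
Illinois J. Math. \textbf{5} (1961), 648--656.

\bibitem{R} D. J. Rudolph, \emph{$\times2$ and $\times3$ invariant measures and
entropy}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 395--406.

\bibitem{S1} K. Sigmund, \emph{Generic properties of invariant measures for
Axiom A diffeomorphisms}, Invent. Math. \textbf{11} (1970), 99--109.

\bibitem{S2} K. Sigmund, \emph{On dynamical systems with the specification
property}, Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

\bibitem{Y} R. Yaari, \emph{Density of finitely supported invariant measures
for automorphisms of compact abelian groups}, preprint (2025),
arXiv:2507.14113.

\end{thebibliography}

\end{document}
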